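\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\db}{\bar\partial}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{\bf BPS multimonopoles in a rotationally invariant noncommutative space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study monopoles in the noncommutative space made of concentric fuzzy
spheres of spin $l$. We prove that the Yang-Mills-Higgs theory proposed for
this space by Moreno has no self-dual solutions other than vacua. A different
transversality constraint, with the same commutative limit, gives exact BPS
equations. We classify all their finite-energy solutions, for gauge group
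$U(n)$ and any symmetry breaking. For $U(2)$ the monopoles of charge $k\le 2l$
have energy exactly $4\pi vk$ and moduli space $\mathbb{CP}^{2k+1}$. Every
commutative $SU(2)$ monopole is recovered as $\theta\to0$, with an error of
order $\theta$.
\end{abstract}

\maketitle

\section{Introduction}

Solitons give access to the non-perturbative sector of noncommutative gauge
theories, and monopoles have been studied from several directions. When the
coordinates have a constant commutator, BPS monopoles follow from Nahm's
equations \cite{GN}, \cite{HT} or from a Riemann-Hilbert problem \cite{LP}.
Such a commutator, however, selects a direction in space. Monopole
configurations and BPS-like equations are also known on a single fuzzy sphere
\cite{AIN}, \cite{SSU}, where rotations are preserved but there is no radial
coordinate.

Moreno \cite{Moreno} kept both features by using one fuzzy sphere for each
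radius. He wrote a Yang-Mills-Higgs theory on this space and found numerically
a spherically symmetric monopole of unit charge. Its energy depends on the
deformation parameter $\theta$ and diverges as $\theta^2\to4/3$. He found no
BPS equations, and gave indications, but no proof, that there are none. We know
of no later work on this question or on multimonopoles in this space.

In this article we prove that his theory has a spherically symmetric monopole
for every $l\geq1$, and that none of its nontrivial solutions is self-dual. We
then show that self-duality is restored by the gauge field constraint that
Steinacker and Szabo \cite{SS} introduced on a single sphere (see also
\cite{Ydri}). The resulting theory has a topological energy bound that is
saturated at finite $\theta$. We determine all the solutions that saturate it,
without assuming any symmetry, and we prove that they converge to the
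commutative monopoles.

Several of the tools are borrowed. The constraint, and the fact that it makes
the magnetic field a moment map, are from \cite{SS}. Completing squares with a
moment map is familiar from gauged sigma models \cite{Mundet}. Our
classification follows the radial scattering idea of Jarvis \cite{Jarvis}, and
uses the convex function of Kempf and Ness \cite{KN} much as it is used for
balanced metrics \cite{Don}, \cite{Wang}.

The plan is the following. Section II recalls the space and section III
describes the two constraints. In section IV we derive the BPS equations.
Section V contains the classification and the commutative limit, and section VI
a summary. The statements about the original theory are proved in the appendix.

\section{Rotationally invariant noncommutative space}

The coordinates of \cite{Moreno} satisfy
\begin{equation}
[x_i,x_j]=i\theta\,r\,\varepsilon_{ijk}\,x_k ,\qquad x_i=\theta\,r\,L_i ,
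\end{equation}
where $r>0$ is a commuting variable and the $L_i$ have spin $l\ge1/2$. We put
\begin{equation}
N=2l+1,\qquad \kappa=l(l+1)=\frac{N^2-1}{4}=\frac1{\theta^2}.
\end{equation}
Let $\PP_m$ be the space of homogeneous polynomials of degree $m$ in $z_1,z_2$.
It carries spin $m/2$, and it is the space of holomorphic sections of the line
bundle $\OO(m)$ on the sphere. The fields of a $U(n)$ theory are
$r$-dependent Hermitian matrices acting on
\begin{equation}
\HH=\PP_{N-1}\otimes\mathbb C^n ,
\end{equation}
and integration over space is $\frac{4\pi}{N}\Tr\!\int r^2dr$. We write
$|X|^2=\Tr X^\dagger X$, summed over any vector index, and $\|X\|$ for the
operator norm. A prime is a radial derivative, and $c$ is a constant that may
change from line to line. We work in the gauge $A_r=0$.

\section{Gauge fields}

The angular covariant derivative and the field strength are
\begin{equation}
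D_i=L_i-A_i,\qquad F_k=i\varepsilon_{ijk}D_iD_j+D_k .
\end{equation}
One of the three components of $A_i$ has to be removed. In \cite{Moreno} this
is done with the constraint of \cite{KNP},
\begin{equation}
D_iD_i=\kappa . \label{old}
\end{equation}

Following \cite{SS}, we introduce instead a Hermitian matrix $B$ and the
operator
\begin{equation}
C=\frac12-\frac BN+\tau_i\otimes D_i
\end{equation}
on $\PP_1\otimes\HH$, where the Pauli matrices $\tau_i$ act on $\PP_1$. The
constraint is $C^2=N^2/4$ together with $\Tr B=0$. In components the first
condition reads
\begin{equation}
D_iD_i=\kappa+\frac BN-\frac{B^2}{N^2},\qquad F_k=\frac1N\{B,D_k\}. \label{new}
\end{equation}
For large $N$ the first equation reduces to \eqref{old}. The second becomes
$F_k=\hat x_kB$, which holds identically in commutative space and identifies
$B/r^2$ as the radial magnetic field.

The constraint says that $C=N(\frac12-\Pi)$, where $\Pi$ is an orthogonal
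projector of rank $n(N-1)$. If ${\rm tr}_2$ is the trace over $\PP_1$, then
\begin{equation}
B=\frac{N^2}{2}\,{\rm tr}_2\Pi-\frac{N(N-1)}2,\qquad
D_i=-\frac N2\,{\rm tr}_2(\tau_i\Pi). \label{BD}
\end{equation}
In the vacuum, $D_i=L_i$ and $B=0$, the range of $\Pi$ is the part of spin
$l-\frac12$. By the Clebsch-Gordan decomposition this is the kernel of the
multiplication of polynomials,
\begin{equation}
K_0=\ker\left(\PP_1\otimes\HH\to\PP_N\otimes\mathbb C^n\right).
\end{equation}

\section{Yang-Mills-Higgs theory}

\subsection*{The energy}

With vanishing Higgs potential, the static energy of \cite{Moreno} is
\begin{equation}
E_0=\frac{4\pi}N\int_0^\infty dr\left(|D'|^2+|[D,\phi]|^2+r^2|\phi'|^2
+\frac{|F|^2}{r^2}\right), \label{E0}
\end{equation}
subject to \eqref{old}. With the constraint \eqref{new} we take
\begin{equation}
E=\frac{4\pi}N\int_0^\infty dr\left(\frac12|C'|^2+\frac12|[C,\phi]|^2
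+r^2|\phi'|^2+\frac{|B|^2}{r^2}\right). \label{E}
\end{equation}
The first two terms of \eqref{E} equal those of \eqref{E0} plus
$(|B'|^2+|[B,\phi]|^2)/N^2$. Also, \eqref{new} gives
$N^2|F|^2=4\Tr(B^2D_iD_i)-|[D,B]|^2$. So on smooth fields the two densities
differ at relative order $\theta^2$.

\subsection*{Boundary conditions}

The boundary conditions follow from $E<\infty$. Near the origin the
Cauchy-Schwarz inequality gives $\Pi(r)-\Pi(0)=o(r^{1/2})$ and
$\phi=O(r^{-1/2})$. The last term of \eqref{E} forces $B(0)=0$, so
$\Tr B\phi\to0$. By \eqref{new} the $D_i(0)$ form a representation of $SU(2)$
with Casimir $\kappa$. We use a constant gauge transformation to set
\begin{equation}
D_i(0)=L_i .\label{frame}
\end{equation}
This leaves a global $U(n)$ symmetry. Solutions will be counted with the
framing \eqref{frame}.

At infinity $\phi$ has a limit $\phi_\infty$, since $r\phi'$ is square
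integrable. The function $|[\Pi,\phi]|^2$ and its derivative are integrable
there, so $[\Pi,\phi_\infty]\to0$. Let $v_1<\dots<v_p$ be the eigenvalues of
$\phi_\infty$. Let $Q_a$ project on the sum of the first $a$ eigenspaces, and
put $s_a=\Tr Q_a$. Every limit point of $\Pi(r)$ commutes with $Q_a$, so the
continuous function $\Tr\Pi Q_a$ tends to an integer. We define the ranks $n_a$
and the magnetic charges $k_a$ by
\begin{equation}
\lim_{r\to\infty}\Tr\Pi Q_a=s_a-n_a,\qquad k_a=Nn_a-s_a . \label{charges}
\end{equation}
From \eqref{BD} we get $\Tr BQ_a\to-Nk_a/2$. In commutative language, $Q_a$
projects on a bundle of rank $n_a$ and degree $-k_a$.

\subsection*{BPS equations}

A tangent vector to the space of projectors satisfies
$[\Pi,[\Pi,\Pi']]=\Pi'$. Moreover $|[\Pi,[\Pi,\phi]]|=|[\Pi,\phi]|$, and
\eqref{BD} gives $N^2\Tr\Pi'\phi=2\Tr B'\phi$. The integrand of \eqref{E} is
therefore
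\begin{equation}
\frac{N^2}2\Big|\Pi'-[\Pi,[\Pi,\phi]]\Big|^2+\Big|r\phi'-\frac Br\Big|^2
+2\left(\Tr B\phi\right)' . \label{squares}
\end{equation}
We integrate, using $\phi_\infty=v_p-\sum_{a<p}(v_{a+1}-v_a)Q_a$, and do the
same for $-\phi$. This proves the following.

\result{1}{Every finite-energy configuration satisfies
\begin{equation}
E\ge4\pi\Big|\sum_{a<p}(v_{a+1}-v_a)\,k_a\Big| . \label{bound}
\end{equation}
Equality holds if and only if, possibly after $\phi\to-\phi$,
\begin{equation}
\Pi'=[\Pi,[\Pi,\phi]],\qquad r^2\phi'=B . \label{BPS}
\end{equation}}

The bound does not depend on $\theta$. Solutions of \eqref{BPS} minimize the
energy in their sector, so they solve the second order equations. They also
have a bounded Higgs field. Indeed, by \eqref{squares}, $\Tr B\phi$ is
proportional to the energy inside radius $r$, so
$(|\phi|^2)'=2\,\Tr B\phi/r^2\ge0$.

\subsection*{The original constraint}

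Suppose that the integrand of \eqref{E0} could be written as
$|D'-X|^2+|r\phi'-Y/r|^2+W'$, where $X,Y,W$ are functions of $D$ and $\phi$.
Setting $D'=\phi'=0$ and comparing powers of $r$ gives $|X|=|[D,\phi]|$ and
$|Y|=|F|$. Whatever the form of $X$ and $Y$, the first order equations would
then imply
\begin{equation}
|D'|=|[D,\phi]|,\qquad r^2|\phi'|=|F| . \label{selfdual}
\end{equation}
We call a solution self-dual if it satisfies \eqref{selfdual}. The appendix
proves the following.

\result{2}{In the theory defined by \eqref{old} and \eqref{E0}, for any $n$ and
$l$, every self-dual finite-energy solution is a vacuum. For $n=2$ and every
$l\ge1$ this theory has a spherically symmetric finite-energy solution of unit
charge, which is therefore not self-dual.}

From now on we work with \eqref{new} and \eqref{E}.

\section{Monopole solutions}

\subsection*{Solving the constraint}

Given a finite-energy solution of \eqref{BPS}, define $g(r)$ by
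\begin{equation}
g'=\phi\,g,\qquad g(0)=1 .
\end{equation}
The projector on $gK_0$ obeys the first equation \eqref{BPS} and equals $\Pi$
at $r=0$, so it is $\Pi$ for all $r$. The constraint and the first BPS equation
are thus solved in terms of $g$. What remains is an equation for
$H=g^\dagger g$, which determines $g$ through $g'=\frac12gH^{-1}H'$.

Positive matrices with the metric $\frac14\Tr(H^{-1}dH)^2$ form a complete,
simply connected manifold of nonpositive curvature \cite{BH}. Its distance $d$
satisfies $|\log H_1-\log H_2|\le2d(H_1,H_2)$. We represent the tangent vector
$2g^\dagger\chi g$ at $g^\dagger g$ by the Hermitian matrix $\chi$, and its
length is $|\chi|$. The geodesics are $g^\dagger e^{2t\chi}g$. Along any curve,
a frame with $g'=\phi g$ and $\phi$ Hermitian is parallel, so the velocity is
$\phi$ and the acceleration is $\phi'$. To any $g$ we associate $\Pi$, $B$ and
$D_i$ through the subspace $gK_0$.

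Consider the Kempf-Ness function
\begin{equation}
\Psi(H)=\frac{N^2}4\left(\log\det H|_{K_0}-\frac{N-1}N\log\det H\right),
\end{equation}
where $H|_{K_0}$ is the Hermitian form $1\otimes H$ restricted to $K_0$. Along
any curve $\Psi'=\Tr B\phi$, so the gradient of $\Psi$ is $B$. The second BPS
equation is then Newton's equation
\begin{equation}
\phi'=\frac1{r^2}\,{\rm grad}\,\Psi . \label{newton}
\end{equation}
Along a geodesic $e^{t\chi}g$ we have $\dot\Pi=[\Pi,[\Pi,\chi]]$, and therefore
\begin{equation}
\ddot\Psi=\frac d{dt}\Tr B\chi=\frac{N^2}2|[\Pi,\chi]|^2=\frac12|\dot C|^2
\ge|\dot D|^2 . \label{convex}
\end{equation}
So $\Psi$ is convex, with minimum $\Psi(1)=0$. We also have
$|B|\le c\min(1,d(H,1))$, with $c$ depending on $N$ and $n$.

\subsection*{Comparing solutions}

Let $H_1(r)$ solve \eqref{newton}. Let $H_2(r)$ be any curve, and call
$e=\phi_2'-B_2/r^2$ its defect. At each $r$ we compare the two in frames
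related by $g_2=e^\chi g_1$ with $\chi$ Hermitian, so that
$d=d(H_1,H_2)=|\chi|$. The first variation of the distance gives
$|d'|\le|\phi_2-\phi_1|$. In nonpositive curvature the second variation gives
\[
\tfrac12(d^2)''\ge|\phi_2-\phi_1|^2+\Tr\chi\left(\frac{B_2-B_1}{r^2}+e\right).
\]
Integrating \eqref{convex} along the connecting geodesic, we find
$\Tr\chi(B_2-B_1)\ge|D_2-D_1|^2$. Hence
\begin{equation}
\tfrac12(d^2)''\ge|\phi_2-\phi_1|^2+\frac{|D_2-D_1|^2}{r^2}-d\,|e| .
\label{key}
\end{equation}
In particular $d''\ge-|e|$ wherever $d>0$. For $r\ge\rho\ge0$ put
\begin{equation}
G_\rho(r)=\int_\rho^\infty\big(\min(r,s)-\rho\big)\,|e(s)|\,ds ,
\end{equation}
so that $G_\rho''=-|e|$. Then $d-G_\rho$ is convex. (At a zero of $d$ it is
touched from below by the convex function $-G_\rho$.) We conclude that
\begin{equation}
d\le G_\rho \label{compare}
\end{equation}
on $[\rho,R]$ if $d(\rho)=d(R)=0$, and on $[\rho,\infty)$ if $d(\rho)=0$ and
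$d=o(r)$ at infinity.

A geodesic has defect $-B/r^2$. For $H_2=e^{2r\xi}$ this gives
$|e|\le c\min(1/r,1/r^2)$, and so
\begin{equation}
G_0=O(r\log(1/r))\quad(r\to0),\qquad G_0=O(\log r)\quad(r\to\infty).
\label{Gbound}
\end{equation}
These estimates are uniform for bounded $\xi$.

\subsection*{The general solution}

For a subspace $S\subset\HH$, let $\PP_1S=z_1S+z_2S$ be its image under
multiplication by linear forms.

\result{3}{The finite-energy solutions of \eqref{BPS} correspond one to one to
the Hermitian matrices $\xi$ on $\HH$, through the condition
$d(H(r),e^{2r\xi})=o(r)$. The matrices $\phi_\infty$ and $\xi$ have the same
eigenvalues and multiplicities. If $S_a$ is the sum of the first $a$
eigenspaces of $\xi$, then
\begin{equation}
n_a=\dim\PP_1S_a-\dim S_a,\qquad k_a=Nn_a-\dim S_a . \label{na}
\end{equation}}

We first construct a solution for a given $\xi$. On $[\epsilon,R]$ we minimize
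$\int(\frac12|\phi|^2+\Psi/r^2)\,dr$ among curves that agree with $e^{2r\xi}$
at both ends. A minimizer exists because $\Psi\ge0$ and the manifold is
complete, and it solves \eqref{newton}. By \eqref{compare},
\begin{equation}
d(H(r),e^{2r\xi})\le G_0(r), \label{apriori}
\end{equation}
independently of $\epsilon$ and $R$. The acceleration is at most $c/r^2$.
Inequality \eqref{key}, applied with the constant solution $H_2=1$, bounds the
velocity locally in $L^2$, and hence locally uniformly. So a subsequence
converges, as $\epsilon\to0$ and $R\to\infty$, to a solution on $(0,\infty)$
that obeys \eqref{apriori}.

Near the origin \eqref{Gbound} gives $H\to1$ and $B=O(r\log(1/r))$, so
$\phi=O(\log^2r)$. The parallel frame $g$ therefore has a unitary limit, which
we set to $1$, and we obtain a solution of \eqref{BPS}. By \eqref{squares} its
energy inside radius $r$ is $(8\pi/N)\Tr B\phi$. This is bounded, because $B$
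is bounded and $|\phi'|\le c/r^2$. The solution is unique by \eqref{compare}
with $e=0$.

Conversely, take any finite-energy solution and write $H(R)=e^{2R\xi_R}$. The
matrices $\xi_R$ are bounded, since $\phi$ is. Inequality \eqref{apriori} holds
on $[0,R]$ with $\xi=\xi_R$, and so it holds for all $r$ when $\xi$ is a limit
point of $\xi_R$. This $\xi$ is unique, because
$|\xi-\frac1{2r}\log H|\le G_0/r\to0$. The last inequality shows that $\xi$
depends continuously on the solution. The uniform bound \eqref{apriori} and
uniqueness show that the solution depends continuously on $\xi$, locally
uniformly in $r$.

Next we find $\phi_\infty$. Let $v_a$ now denote the eigenvalues of $\xi$. Fix
$\rho>0$, and let $\eta_\rho$ be the Hermitian matrix with eigenvalue $v_a$ on
the orthogonal complement of $g(\rho)S_{a-1}$ in $g(\rho)S_a$. Since $g(\rho)$
maps one flag to the other, $e^{t\eta_\rho}g(\rho)e^{-t\xi}$ and its inverse
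are bounded for $t\ge0$. Thus the geodesic leaving $H(\rho)$ with velocity
$\eta_\rho$ stays at bounded distance from $e^{2r\xi}$. By \eqref{compare}, its
distance from $H(r)$ is at most $c(r-\rho)/\rho$. Letting $r\to\rho$ we get
\begin{equation}
|\phi(\rho)-\eta_\rho|\le c/\rho .
\end{equation}
So $\phi_\infty$ has the spectrum of $\xi$, and the projector on $g(\rho)S_a$
tends to $Q_a$.

It remains to compute $n_a$. Put
\[
h_a=\dim\big(K_0\cap(\PP_1\otimes S_a)\big)=2s_a-\dim\PP_1S_a .
\]
The range of $\Pi(\rho)$ meets $\PP_1\otimes g(\rho)S_a$ in a space of
dimension $h_a$. Letting $\rho\to\infty$ in \eqref{charges} gives
$s_a-n_a\ge h_a$. To obtain equality we compute $\lim\Psi(H(r))/r$ in two ways.
Since $\Psi'=\Tr B\phi$, it equals
\begin{equation}
\frac N2\sum_{a<p}(v_{a+1}-v_a)(Nn_a-s_a). \label{slope}
\end{equation}
Since $\Psi$ has bounded gradient, we may also replace $H(r)$ by $e^{2r\xi}$. A
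basis of $K_0$ adapted to the flag $\PP_1\otimes S_a$ gives, with $h_0=0$,
\[
\log\det e^{2r\xi}|_{K_0}=2r\sum_av_a(h_a-h_{a-1})+O(1).
\]
Summing by parts, we get \eqref{slope} with $n_a$ replaced by $s_a-h_a$. The
difference of the two values is proportional to
$\sum(v_{a+1}-v_a)(s_a-h_a-n_a)$, whose terms are nonnegative. Each term must
vanish, and this is \eqref{na}.

\subsection*{Rational maps}

Once the eigenvalues are fixed, Result 3 labels monopoles by flags
$S_1\subset\dots\subset S_{p-1}$ in $\HH$. For charges below $N$ these flags
have a geometric meaning.

\result{4}{Fix the eigenvalues $v_a$, and a sector $(n_a,k_a)$ with all
$k_a\le N-1$. The solutions of \eqref{BPS} in this sector correspond one to one
to the chains of subsheaves
$\EE_1\subset\dots\subset\EE_{p-1}\subset\OO^{\oplus n}$ on $\mathbb{CP}^1$
with ${\rm rank}\,\EE_a=n_a$ and $\deg\EE_a=-k_a$. The correspondence is
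$S_a=H^0(\EE_a(N-1))$.}

The argument is the standard passage between sheaves on a line and pairs of
linear maps, as in \cite{Stromme}. Let $S=S_a$ and
$K_S=K_0\cap(\PP_1\otimes S)$. Evaluating the factor $\PP_1$ gives a bundle map
$K_S\otimes\OO(-1)\to S\otimes\OO$. Every element of $K_0$ has the form
$z_1\otimes z_2f-z_2\otimes z_1f$, and its value at a point $w$ is
$(w_1z_2-w_2z_1)f$. So the map is injective on each fiber. Its cokernel
$\mathcal F$ is a bundle generated by $S$, of rank $s_a-h_a=n_a$ and degree
$h_a$. The cohomology sequence gives
\[
H^0(\mathcal F)=S,\qquad
H^0(\mathcal F(1))=(\PP_1\otimes S)/K_S=\PP_1S .
\]
Hence $\EE=\mathcal F(1-N)$ has degree $-k_a$. Evaluation of polynomials
defines a map $\EE\to\OO^{\oplus n}$ that is injective on $H^0(\EE(N))$.

The image of this map has degree $\le0$, so its kernel has degree $\ge-k_a$. A
nonzero kernel would split into line bundles, one of them of degree at least
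$\min(0,-k_a)>-N$. That summand would give a section of $\EE(N)$ that is mapped
to zero, which is impossible. So $\EE$ is a subsheaf of $\OO^{\oplus n}$.

Conversely, a subsheaf of rank $n_a$ and degree $-k_a$ is a sum of bundles
$\OO(-q_i)$ with $0\le q_i\le k_a\le N-1$. Then $S=H^0(\EE(N-1))$ generates
$\EE(N-1)$ and has dimension $Nn_a-k_a$. Also $\PP_1S=H^0(\EE(N))$ has
dimension $\dim S+n_a$. The two constructions are inverse to each other and
preserve inclusions, which proves Result 4.

The usual monopoles have $n=p=2$ and $n_1=1$. With $v=v_2-v_1$ and $k=k_1$, the
eigenvalues have multiplicities $N\mp k$. A subsheaf
$\OO(-k)\subset\OO^{\oplus2}$ is a nonzero pair of polynomials $(f_1,f_2)$ of
degree $k$, up to scale. So for every $1\le k\le2l$ the monopoles of charge $k$
have energy and moduli space
\begin{equation}
E=4\pi vk,\qquad\mathcal M_k=\mathbb{CP}^{2k+1}.
\end{equation}
Coprime pairs are the rational maps $f_1/f_2$ of degree $k$, which classify the
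commutative $SU(2)$ monopoles framed at the origin \cite{Jarvis}. Dividing by
the global symmetry leaves the familiar $4k-1$ parameters. Pairs with a common
factor give additional solutions, and these make the moduli space compact.

\subsection*{Spherically symmetric solution}

Take $n=2$, and let $P_\pm$ project on the spins $l\pm\frac12$ of
$J_i=L_i+\sigma_i/2$, where the $\sigma_i$ act on $\mathbb C^2$. Choose
$\xi=\frac v2(P_+-P_-)$. Then $S_1$ has spin $l-\frac12$ and $\PP_1S_1$ has
spin $l$, so $n_1=k=1$. By uniqueness the solution is invariant under
rotations, $H=e^{2u_+}P_++e^{2u_-}P_-$.

The space $K_0$ consists of the spins $l$ and $l-1$. The second (absent for
$l=\frac12$) lies in the range of $P_-$. A unit vector in the first has some
squared norm $q$ in the range of $P_+$. The condition $B=0$ at $H=1$ gives
$Nq=(N-1)(N+1)/N$, that is, $q=1-N^{-2}$. With $y=2(u_+-u_-)$ we find
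\[
\Psi=\frac{N^3}4\big[\log(qe^y+1-q)-qy\big].
\]
The kinetic term of $y$ is $(N^2-1)\,y'^2/(16N)$, and \eqref{newton} becomes
\begin{equation}
r^2y''=\frac{2(1-e^{-y})}{1-(1-e^{-y})/N^2},\qquad y(0)=0,\quad y'(\infty)=2v .
\label{ode}
\end{equation}
The two eigenvalues of $\phi$ differ by $y'/2$. For $N=\infty$ the solution is
$y=2\log(\sinh vr/vr)$, the Prasad-Sommerfield monopole \cite{PS}. At finite
$N$ the energy is $4\pi v$ for every $l$. This includes $\theta^2=4/3$, where
the energy found in \cite{Moreno} diverges.

\subsection*{Small $\theta$ limit}

We now show that every commutative $SU(2)$ monopole $(A,\Phi)$ is a limit of
our solutions. We take it in the radial gauge, with the eigenvalues of $\Phi$
tending to $\pm v/2$. In this subsection $c$ does not depend on $N$.

Regard sections of $\OO(m)$ as functions of weight $m$ on
$|z_1|^2+|z_2|^2=1$. The operator
$\db=z_2\partial_{\bar z_1}-z_1\partial_{\bar z_2}$ raises the weight by two.
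Let $\db_A$ be its covariant version at radius $r$, and let $b/r^2$ be the
radial magnetic field. With a suitable orientation, the Bogomolny equations and
the Bochner-Kodaira identity on weight $m$ read
\begin{equation}
\db_A'=[\Phi,\db_A],\qquad r^2\Phi'=b,\qquad
\db_A\db_A^\dagger-\db_A^\dagger\db_A=m+2b . \label{comm}
\end{equation}

We use two known facts. First, the covariant derivative of $\Phi$ is bounded by
$c(1+r)^{-2}$ \cite{JT}. Taking suprema over the sphere,
\begin{equation}
\beta\equiv\sup\|b\|\le\frac{c\,r^2}{(1+r)^2},\qquad
\sup\|\db_A\Phi\|\le\frac{c\,r}{(1+r)^2}. \label{decay}
\end{equation}
Second, let $\gamma'=\Phi\gamma$ with $\gamma(0)=1$, so that
$\db_A=\gamma\db\gamma^{-1}$. The vectors $u$ for which $\gamma u$ decays form
a holomorphic subbundle $\EE\cong\OO(-k)$ of $\OO^{\oplus2}$, which is the
rational map of the monopole. Up to factors $(1+r)^{\pm c}$, uniformly on the
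sphere,
\begin{equation}
|\gamma u|^2\simeq e^{-vr}|u_\parallel|^2+e^{vr}|u_\perp|^2 , \label{scatt}
\end{equation}
where $u_\parallel$ is the component along $\EE$ \cite{Hitchin}, \cite{Jarvis}.

The kernel of $\db_A$ in weight $N-1$ is the lowest Landau level
$\HH_r=\gamma\HH$. Let $P$ be the orthogonal projector on it, and let
$T(f)=PfP$. These Toeplitz operators are the standard matrix version of
commutative fields \cite{Hawkins}, \cite{AIMS}. Put
$\hat x_i=(\tau_i)_{\alpha'\alpha}\bar z_\alpha z_{\alpha'}$. The matrix
version of $D_i$ is $(l+1)T(\hat x_i)$, which equals $L_i$ when $A=0$.

\result{5}{Let $(D_i,\phi)$ be the solution of Result 4 with the same $\EE$ and
$v_{1,2}=\mp v/2$. For large $N$ there are unitary identifications of $\HH_r$
with $\HH$ such that
\begin{equation}
\frac1N\int_0^\infty dr\left(|\phi-T(\Phi)|^2
+\frac{|D-(l+1)T(\hat x)|^2}{r^2}\right)\le c\,\theta^2 . \label{limit}
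\end{equation}}

We apply \eqref{key} to the curve $H_2(r)$ defined by the Hermitian form
$\int|\gamma s|^2$ on $\HH$, with $H_2(0)=1$. Differentiating this form twice
gives its velocity and acceleration,
\begin{equation}
\phi_2=T(\Phi),\qquad
\phi_2'=\frac{T(b)}{r^2}+2\left(T(\Phi^2)-T(\Phi)^2\right). \label{acc}
\end{equation}
By \eqref{comm}, the operator $\Box=\db_A\db_A^\dagger$ on weight $N+1$ is at
least $N/2$ for large $N$. Therefore $1-P=\db_A^\dagger\Box^{-1}\db_A$, and
\begin{equation}
0\le T(\Phi^2)-T(\Phi)^2=P\Phi(1-P)\Phi P\le\frac2N\sup\|\db_A\Phi\|^2 .
\label{hankel}
\end{equation}

To find $B_2$, let $Z_\alpha$ be multiplication by $z_\alpha$, from $\HH_r$ to
the kernel of $\db_A$ in weight $N$. Then $\gamma K_0$ is the kernel of
$(Z_1,Z_2)$, so
\begin{equation}
(1-\Pi_2)_{\alpha\alpha'}=Z_\alpha^\dagger M^{-1}Z_{\alpha'},\qquad
M=\sum_\alpha Z_\alpha Z_\alpha^\dagger . \label{Pi2}
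\end{equation}
If $s$ has weight $N$ and $\db_As=0$, then $\db_A(\bar z_1s)=z_2s$ and
$\db_A(\bar z_2s)=-z_1s$. Hence
\[
\langle s,Ms\rangle=\sum_\alpha|P\bar z_\alpha s|^2
=|s|^2-\sum_\alpha\langle z_\alpha s,\Box^{-1}z_\alpha s\rangle .
\]
Each $\omega=z_\alpha s$ is annihilated by $\db_A$, so
$\Box\omega=(N+1+2b)\omega$. Using this twice,
\[
\langle\omega,\Box^{-1}\omega\rangle=\frac{|\omega|^2}{N+1}
-\frac{2\langle\omega,b\omega\rangle}{(N+1)^2}
+\frac{4\langle b\omega,\Box^{-1}b\omega\rangle}{(N+1)^2}.
\]
Let $T_+$ denote Toeplitz operators in weight $N$. Summing over $\alpha$ and
inverting, we obtain in operator norm
\begin{equation}
M^{-1}=\frac{N+1}N-\frac{2T_+(b)}{N^2}+O(\beta^2/N^3).
\end{equation}
Now $Z_\alpha^\dagger T_+(f)Z_{\alpha'}=T(\bar z_\alpha fz_{\alpha'})$ exactly.
So \eqref{BD} and \eqref{Pi2} give
\begin{equation}
B_2=T(b)+O(\beta^2/N),\qquad D_{2,i}=(l+1)T(\hat x_i)+O(\beta/N). \label{B2}
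\end{equation}
From \eqref{decay}, \eqref{acc}, \eqref{hankel} and \eqref{B2}, the defect of
$H_2$ satisfies
\[
|e|\le\sqrt{2N}\,\|e\|\le cN^{-1/2}(1+r)^{-2}.
\]

The form $\int|s_\perp|^2$ on $\HH$ vanishes precisely on $H^0(\EE(N-1))$. So
\eqref{scatt} shows that $d(H_2,e^{2r\xi})=O(\log r)$ at fixed $N$, where $\xi$
labels our solution $H_1$. We may then use \eqref{compare}, which gives
\[
d(H_1,H_2)\le cN^{-1/2}\log(1+r).
\]
Finally we integrate \eqref{key}. The boundary term $dd'$ vanishes at the
origin, and its lower limit at infinity is $\le0$ because $d^2=o(r)$. Therefore
\[
\int_0^\infty\left(|\phi_2-\phi_1|^2+\frac{|D_2-D_1|^2}{r^2}\right)dr
\le\int_0^\infty d\,|e|\,dr\le\frac cN .
\]
The error term of $D_2$ in \eqref{B2} adds at most
$(c/N)\int\beta^2r^{-2}dr\le c/N$. Dividing by $N$ proves \eqref{limit}.

\section{Summary and conclusions}

Whether monopoles on concentric fuzzy spheres can be self-dual depends on how
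the third component of the gauge field is removed. With the constraint
$D_iD_i=\kappa$ of \cite{Moreno}, a spherically symmetric monopole exists for
all $l\geq1$, but no nontrivial solution is self-dual. The reason is that the
gauge and Higgs fluctuations have different spectra. With the constraint of
\cite{SS}, the magnetic field is the gradient of a convex function, and the
energy is a sum of squares plus a topological term.

In the second theory we found all finite-energy BPS solutions. They are
labelled by Hermitian matrices, and for charges below $N$ by chains of
subsheaves, which include the rational maps of the commutative theory. For
$U(2)$ the space of rational maps of degree $k$ is completed to
$\mathbb{CP}^{2k+1}$. The solution attached to a rational map converges to the
commutative monopole with the same map.

We have considered only finite-dimensional representations, and we have no
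closed form for the profiles, even for \eqref{ode}. It would be interesting to
compute the metric on the moduli space, and to understand the limit
$\theta\to0$ of the solutions whose polynomials have a common factor.

\appendix*
\section*{Appendix}

Here we prove Result 2. The equations that follow from \eqref{E0} and
\eqref{old} are
\begin{align}
r^2D_k''&=i\varepsilon_{ijk}[D_i,F_j]+F_k+r^2[[D_k,\phi],\phi]+\{\mu,D_k\},
\nonumber\\
(r^2\phi')'&=[D_i,[D_i,\phi]], \label{EL}
\end{align}
where $\mu$ is a Lagrange multiplier.

\subsection*{Fluctuations of the vacuum}

For $D=L+a$ the linearized field strength is
$(\RR a)_k=i\varepsilon_{ijk}[L_i,a_j]+a_k$. The matrices $a_k$ carry an
orbital spin $j\le N-1$, which couples with the vector index to a total spin
$J$. The operator $\RR-1$ is the corresponding spin-orbit coupling. So $\RR$
equals $J$, $0$ and $-(J+1)$ on the modes with $j=J-1$, $J$ and $J+1$. The
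modes with $j=J$ are pure gauge and tangent to the constraint.

The normal vectors to the constraint are $\zeta_k=\{L_k,\mu\}$. Let $\mu$ have
spin $J\le N-1$, and put $\Delta=J(J+1)$. Then
$L_k\mu L_k=(\kappa-\Delta/2)\mu$ and
$(\RR\zeta)_k=2i\varepsilon_{ijk}L_i\mu L_j$. These give
\begin{equation}
|\zeta|^2=(4\kappa-\Delta)|\mu|^2,\qquad
\langle\zeta,\RR\zeta\rangle=-(4\kappa-2\Delta)|\mu|^2 . \label{normal}
\end{equation}
Since $4\kappa>\Delta$, the constraint defines a smooth manifold near $L$.

Let $\Lambda$ be the operator on its tangent space defined by
$\langle a,\Lambda a\rangle=|\RR a|^2$. For $1\le J\le N-2$, the plane of modes
$j=J\pm1$ contains one normal and one tangent direction. In this plane $\RR$
has trace $-1$ and $\RR^2=\Delta-\RR$. By \eqref{normal} the expectation value
of $\RR$ in the tangent direction is $-\Delta/(4\kappa-\Delta)$, so the
eigenvalue of $\Lambda$ is
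\begin{equation}
\lambda_J=J(J+1)\left(1+\frac1{4\kappa-J(J+1)}\right).
\end{equation}
For $J=0$ and $J=N-1$ the only mode that is not pure gauge is normal. For $J=N$
the only mode is tangent, with eigenvalue $N^2$.

For $1\le J\le N-2$ we have $4\kappa-\Delta>J$, so
$J(J+1)<\lambda_J<(J+1)(J+2)$. Likewise $(N-1)N<N^2<N(N+1)$. Thus every nonzero
eigenvalue of $\Lambda$ has the form $\nu(\nu-1)$, where $\nu>1$ is not an
integer.

\subsection*{Absence of self-dual solutions}

Take a self-dual solution of finite energy. As in section IV we may assume
$D-L=O(r^{1/2})$ and $\phi=O(r^{-1/2})$ near the origin. Write
$D=L+a+O(|a|^2)$ with $a$ tangent, and let $\psi$ be the part of $\phi$ with
nonzero spin. Consider the vector
\[
x=(a,\ ra',\ r\psi,\ r^2\phi').
\]
Conditions \eqref{selfdual} give $x=O(r^{1/2})$.

We have $r[D,\phi]=[L,r\psi]+o(|x|)$, because $r\phi\to0$. Differentiating
\eqref{old} twice and using \eqref{normal} gives $\mu=O(|x|)$, so the tangent
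part of $\{\mu,D\}$ is $O(|x|^2)$. Equations \eqref{EL} therefore take the form
$rx'=\mathcal Mx+o(|x|)$, where $rx'=\mathcal Mx$ is the linear system
\begin{equation}
r^2a''=\Lambda a,\qquad(r^2\phi')'=[L_i,[L_i,\psi]] . \label{lin}
\end{equation}
If $x$ vanishes at some small $r$, uniqueness for \eqref{EL} shows that the
solution is a vacuum. Suppose that it does not.

For any sequence $r_m\to0$, a subsequence of $x(r_mr)/|x(r_m)|$ converges
locally uniformly to a nonzero solution of \eqref{lin}. By \eqref{selfdual} the
limit satisfies
\begin{equation}
|\RR a|^2=r^4|\phi'|^2,\qquad|a'|=|[L,\psi]| . \label{linsd}
\end{equation}
In an eigenspace of $\Lambda$ with $\lambda=\nu(\nu-1)>0$ we have
$a=\alpha_+r^\nu+\alpha_-r^{1-\nu}$. This contributes
\[
\lambda\left(|\alpha_+|^2r^{2\nu}+2\langle\alpha_+,\alpha_-\rangle\,r
+|\alpha_-|^2r^{2-2\nu}\right)
\]
to $|\RR a|^2$. On the other hand, the spin $j$ part of $r^2\phi'$ is a
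combination of $r^{j+1}$ and $r^{-j}$. So $r^4|\phi'|^2$ contains only even
powers of $r$ and $r$ itself. Since $\nu$ is not an integer, all the
$\alpha_\pm$ vanish.

Then \eqref{linsd} gives $\phi'=0$, equation \eqref{lin} gives $\psi=0$, and
\eqref{linsd} gives $a'=0$. Every limit is thus constant, which means that
$|rx'|/|x|\to0$ as $r\to0$. It follows that $|x|\ge c\,r^{1/4}$ for small $r$,
with $c>0$. This contradicts $x=O(r^{1/2})$.

\subsection*{Existence of the spherically symmetric solution}

Let $n=2$ and $l\ge1$, and put $Y_i=P_+L_iP_-+P_-L_iP_+$. In a different basis,
the ansatz of \cite{Moreno} is
\[
D_i=a_+P_+J_i+a_-P_-J_i+wY_i,\qquad\phi=\phi_+P_++\phi_-P_- ,
\]
with real coefficients. By Schur's lemma $Y_iY_i=t_+P_++t_-P_-$, and taking
traces gives $(N+1)t_+=(N-1)t_->0$. With $j_\pm=l\pm\frac12$, the constraint is
\[
j_\pm(j_\pm+1)\,a_\pm^2+t_\pm w^2=\kappa .
\]
Since $t_+\ne t_-$, no two of $a_+,a_-,w$ vanish together. The two equations
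are therefore independent and define a smooth compact curve. It contains an arc
from the vacuum, where $w=1$, to $w=0$.

Fix $\phi_\infty=\frac v2(P_+-P_-)$ with $v>0$. The field that has
$\phi=\phi_\infty$ everywhere, and runs along this arc for $1\le r\le2$, has
finite energy. A minimizing sequence for $E_0$ is bounded in
$H^1_{\rm loc}(0,\infty)$ and satisfies $|\phi-\phi_\infty|^2\le c/r$. A weak
limit therefore has the same $\phi_\infty$, and it is a minimizer by lower
semicontinuity. The ansatz is a consistent truncation \cite{Moreno} and the
constraint is regular on it, so the minimizer solves \eqref{EL}. The
eigenvalues of $\phi_\infty$ have the multiplicities $N\pm1$ of unit charge. In
a vacuum they would be multiples of $N$, so the solution is nontrivial.

\end{document}
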